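\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\AT}{\mathcal{A}_{\Theta}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof of the stability of rotation relations\\ for three unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Theta$ be a non-degenerate real skew-symmetric $3\times3$ matrix. Hua and Wang proved that, in a unital simple separable $C^*$-algebra of tracial rank at most one, three unitaries which almost satisfy the rotation relations for $\Theta$ and satisfy a trace condition are close to three unitaries which satisfy the relations exactly. We give a short proof that does not use the existence and uniqueness theorems for maps from AH-algebras. It applies to every unital $C^*$-algebra of stable rank one in which traces detect positivity in $K_0$. The main step is an elementary estimate: up to conjugation, a unitary can be moved into an arbitrarily small corner along a path of bounded length.
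\end{abstract}

\section{Introduction}

Must two matrices with a small commutator lie near two commuting matrices, with an estimate that does not depend on their size? For self-adjoint contractions H.~Lin \cite{Lin97} showed that they must. For unitaries Voiculescu \cite{V} found counterexamples, which Exel and Loring \cite{ExL} explained by a $K$-theoretic obstruction. Hua and H.~Lin \cite{HL} studied two unitaries that almost commute up to a scalar in a simple $C^*$-algebra of tracial rank zero. Hua and Wang \cite{HW} then treated three unitaries.

To state their result, fix a real skew-symmetric $3\times3$ matrix $\Theta=(\theta_{j,k})$ and let $0\le\delta\le1$. A \emph{$\delta$-representation} in a unital $C^*$-algebra $A$ is a triple $V=(v_1,v_2,v_3)$ of unitaries with
\[
\|v_kv_j-e^{2\pi i\theta_{j,k}}v_jv_k\|\le\delta\qquad(j<k).
\]
We call $V$ \emph{exact} if these norms vanish. Using the principal logarithm, put
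\[
h_{j,k}(V)=\frac1{2\pi i}\log\big(e^{-2\pi i\theta_{j,k}}v_kv_jv_k^*v_j^*\big).
\]
This is self-adjoint of norm at most $1/6$. The \emph{trace condition} is
\begin{equation}\label{tc}
\tau(h_{j,k}(V))=0\quad\text{for all }j<k\text{ and all tracial states }\tau\text{ on }A.
\end{equation}

\begin{theorem}[{\cite[Corollary 5.20]{HW}}]\label{HWthm}
Let $\Theta$ be non-degenerate and let $\ep>0$. There is $\delta>0$ with the following property. If $A$ is a unital simple separable $C^*$-algebra of tracial rank at most one and $V$ is a $\delta$-representation in $A$ satisfying \eqref{tc}, then there is an exact representation $\tilde V$ in $A$ with $\|\tilde v_j-v_j\|<\ep$ for $j=1,2,3$.
\end{theorem}

In \cite{HW} the hypothesis reads $\frac1{2\pi i}\tau(\log_\theta(v_kv_jv_k^*v_j^*))=\theta_{j,k}$, for a branch $\log_\theta$ that is continuous near each $e^{2\pi i\theta_{j,k}}$. For small $\delta$ the left side differs from $\theta_{j,k}+\tau(h_{j,k}(V))$ by an integer, so that hypothesis implies \eqref{tc}.

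The proof in \cite{HW} first finds generators for the $K$-theory of the noncommutative torus $\AT$ and generalizes the Exel trace formula. It then applies H.~Lin's existence and uniqueness theorems for maps from AH-algebras \cite{Lin17}, for which one must control total $K$-theory, measures of balls and determinants. Chakraborty and Hua \cite{CH} work in the same framework with $n$ unitaries. We prove the following stronger statement without those theorems.

\begin{theorem}\label{main}
Theorem \ref{HWthm} holds, with $\delta$ depending only on $\Theta$ and $\ep$, for all unital $C^*$-algebras $A$ such that
\begin{enumerate}
\item[(a)] $A$ has stable rank one, and
\item[(b)] every $x\in K_0(A)$ with $\tau(x)>0$ for all tracial states $\tau$ is positive.
\end{enumerate}
\end{theorem}

We use two classical structure results: Q.~Lin's theorem that $\AT$ is an A$\T$-algebra \cite{QL}, which \cite{HW} also needs, and Elliott's classification of A$\T$-algebras of real rank zero \cite{Ell}. They serve only to give a convenient presentation of $\AT$. Everything done inside $A$ is elementary.

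Several of the ideas have earlier sources. Soft tori are due to Exel \cite{Ex}. Computing the trace of a Bott class by the integral of de la Harpe and Skandalis \cite{HS} is a known method; compare \cite{Ex,HL,CD}. Lemma \ref{spread} is the familiar device of distributing a path along a Rokhlin tower. The closest antecedent of Section \ref{S4} is \cite[Section 6]{Lin07}, where H.~Lin, building on work of Phillips, compares unitary groups of corners and bounds exponential lengths in tracial rank one. Our presentation of $\AT$ is a variant of the Bunce--Deddens construction and of the models in \cite{Ell}. The contribution here is to obtain Proposition \ref{shrink} from stable rank one and to use it in place of the theorems of \cite{Lin17}.

Section 2 lists the results we quote. Section 3 turns \eqref{tc} into a statement about $K_0$. Section 4 contains the length estimates, and Section 5 completes the proof of Theorem \ref{main}. Section 6 is a complement on degenerate $\Theta$. It shortens the proof of the corresponding result of \cite{HW}, but it does use \cite{Lin17}. We do not treat the purely infinite results of \cite{HW}.

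\section{Preliminaries}

\begin{definition}
The noncommutative torus $\AT$ is the universal $C^*$-algebra generated by an exact representation $(u_1,u_2,u_3)$. The matrix $\Theta$ is \emph{non-degenerate} if $\Theta x\notin\Z^3$ for every nonzero $x\in\Z^3$.
\end{definition}

For every $\Theta$, the canonical tracial state $\tau_\Theta$ of $\AT$ is faithful, and the Pimsner--Voiculescu sequence gives $K_0(\AT)\cong K_1(\AT)\cong\Z^4$. We write $T(A)$ for the set of tracial states of $A$. A trace and the map it induces on $K_0$ are denoted by the same letter.

\begin{theorem}[{\cite{QL}; see also \cite[Theorems 1.9 and 3.8]{Ph}}]\label{AT}
If $\Theta$ is non-degenerate, then $\AT$ is a simple A$\T$-algebra with a unique tracial state.
\end{theorem}

\begin{theorem}[\cite{BDR,Ell}]\label{class}
A unital simple A$\T$-algebra whose projections separate its tracial states has real rank zero. Unital simple A$\T$-algebras of real rank zero are classified up to isomorphism by $(K_0,K_0^+,[1],K_1)$.
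\end{theorem}

\begin{theorem}[{\cite{Lin01}, \cite[Section 4]{Lin07}}]\label{TR}
Let $A$ be a unital simple separable $C^*$-algebra of tracial rank at most one. Then $A$ has stable rank one, and projections $p,q$ over $A$ satisfy $p\precsim q$ whenever $\tau(p)<\tau(q)$ for all $\tau\in T(A)$.
\end{theorem}

Thus Theorem \ref{main} implies Theorem \ref{HWthm}. We also use three standard facts.
\begin{enumerate}
\item[(F1)] Stable rank one passes to corners and implies cancellation of projections.
\item[(F2)] Let $A$ be unital with cancellation, let $E=\overline{\bigcup F_m}$ be a unital AF-algebra, and let $\kappa\colon K_0(E)\to K_0(A)$ be positive with $\kappa[1]=[1]$. A unital homomorphism $F_m\to A$ that agrees with $\kappa$ on classes of projections extends to a homomorphism $E\to A$ inducing $\kappa$. (Apply \cite[Lemma 7.3.2]{RLL} inductively.)
\item[(F3)] A finite direct sum $T$ of algebras $M_r$ and $M_r(C(\T))$ is semiprojective \cite{Bl}. That is, if $B=\varinjlim B_n$ with surjective unital connecting maps, then every unital homomorphism $T\to B$ lifts to a unital homomorphism into some $B_n$.
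\end{enumerate}

\section{The Exel trace formula and the induced map on $K_0$}

In this section $\Theta$ may be degenerate.

\begin{definition}
Let $\cS_\delta$ be the universal $C^*$-algebra generated by a $\delta$-representation, again written $(u_1,u_2,u_3)$. A $\delta$-representation $V$ in $A$ determines a unital homomorphism $\pi_V\colon\cS_\delta\to A$.
\end{definition}

The algebra $\AT=\cS_0$ is the inductive limit of the $\cS_\delta$ as $\delta\to0$, and the connecting maps are surjective. Hence an equality in $K_0$, or a strict upper bound on a norm, that holds in $\AT$ already holds in $\cS_\delta$ for small $\delta$.

Recall that Bott periodicity identifies $K_0(A)$ with $\pi_1(U_\infty(A))$. By \cite{HS}, the class of a piecewise smooth loop $\xi$ has trace
\begin{equation}\label{wind}
\frac1{2\pi i}\int\tau\big(\xi'(t)\xi(t)^*\big)\,dt .
\end{equation}

\begin{definition}
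Let $V$ be a $\delta$-representation in $A$ and let $j<k$. Let $a_t$ be the path from $\diag(v_k,1)$ to $\diag(1,v_k)$ given by conjugation with scalar rotation matrices, and put $c=\diag(v_j,1)$. The path
\[
\diag\big(e^{2\pi it(\theta_{j,k}+h_{j,k}(V))},1\big),\qquad0\le t\le1,
\]
runs from $1$ to $a_0ca_0^*c^*$. The path $a_tca_t^*c^*$ runs from there back to $1$. Let $b_{j,k}(V)\in K_0(A)$ be the class of the resulting loop.
\end{definition}

These classes are natural under unital homomorphisms. We write $b_{j,k}$ for the classes of the generators of $\cS_\delta$ or $\AT$.

\begin{lemma}\label{exel}
For $\tau\in T(A)$ we have $\tau(b_{j,k}(V))=\theta_{j,k}+\tau(h_{j,k}(V))$.
\end{lemma}

\begin{proof}
The first path contributes the right side to \eqref{wind}. The integrand is additive under pointwise products of unitary paths and changes sign under adjoints. So it vanishes on the commutator $a_tca_t^*c^*$.
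\end{proof}

Nearby triples give uniformly close, hence homotopic, loops. So the lemma also shows that \eqref{tc} is necessary in Theorem \ref{main} once $\ep$ is below an absolute constant.

\begin{proposition}\label{K0}
There are $\delta_0>0$ and a homomorphism $\sigma\colon K_0(\AT)\to K_0(\cS_{\delta_0})$ which splits the map induced by the quotient and has the following property. If $V$ is a $\delta_0$-representation in $A$ satisfying \eqref{tc}, then $\kappa_V=(\pi_V)_*\circ\sigma$ satisfies $\kappa_V[1]=[1]$ and
\[
\tau\circ\kappa_V=\tau_\Theta\quad\text{on }K_0(\AT),\text{ for all }\tau\in T(A).
\]
If $A$ also satisfies condition {\rm(b)} of Theorem \ref{main}, then $\kappa_V$ is positive.
\end{proposition}

\begin{proof}
We first show that $[1],b_{1,2},b_{1,3},b_{2,3}$ are linearly independent in $K_0(\AT)$. A relation $n_0[1]+\sum n_{j,k}b_{j,k}=0$ holds in $K_0(\cS_\delta)$ for some $\delta>0$. For every $\Theta'$ near $\Theta$, the generators of $\mathcal A_{\Theta'}$ form a $\delta$-representation with $h_{j,k}=\theta'_{j,k}-\theta_{j,k}$. Lemma \ref{exel} then gives $n_0+\sum n_{j,k}\theta'_{j,k}=0$ for all such $\Theta'$, so all the coefficients vanish. The four classes therefore generate a subgroup of finite index in $K_0(\AT)\cong\Z^4$.

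Define $\sigma$ by lifting a basis of $K_0(\AT)$ to some $K_0(\cS_{\delta_0})$. After decreasing $\delta_0$, we have $\sigma[1]=[1]$ and $\sigma(b_{j,k})=b_{j,k}$. By Lemma \ref{exel} and \eqref{tc}, the real-valued homomorphisms $\tau\circ\kappa_V$ and $\tau_\Theta$ agree on the four classes, so they are equal. The last assertion holds because $\tau_\Theta(x)>0$ for every nonzero positive $x$.
\end{proof}

\section{Moving a unitary into a small corner}\label{S4}

\begin{notation}
Let $q$ be a projection in a $C^*$-algebra $A$. For $x,y\in U(qAq)$, let $\ell_q(x,y)\in[0,\infty]$ be the infimum of the lengths of paths from $x$ to $y$ in $U(qAq)$, and put
\[
d_q(x,y)=\inf\{\ell_q(wxw^*,y):w\in U(qAq)\}.
\]
The function $\ell_q$ dominates the norm distance and is invariant under left and right multiplication. Hence $d_q$ is symmetric and satisfies the triangle inequality. If $x$ has finite spectrum, or if $\|x-q\|<2$, then $\ell_q(x,q)\le\pi$.

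For $p\le q$ and $x\in U(pAp)$, we write $x\oplus1$ for $x+q-p$. An \emph{$N$-cycle for $p$ in $q$} is a unitary $s\in qAq$ such that $s^N=q$ and the projections $s^jps^{-j}$, $0\le j<N$, are mutually orthogonal.
\end{notation}

\begin{lemma}\label{spread}
Let $s$ be an $N$-cycle for $p$ in $q$, and let $x,y\in U(pAp)$. Then
\begin{align}
d_q\big(s(x\oplus1),\,s(y\oplus1)\big)&\le d_p(x,y)/N,\label{sp1}\\
d_q(x\oplus1,\,y\oplus1)&\le2\pi+d_p(x,y)/N.\label{sp2}
\end{align}
\end{lemma}

\begin{proof}
For $g_1,\dots,g_N\in U(pAp)$, let $\Delta(g)\in U(qAq)$ equal $s^{j-1}g_js^{1-j}$ on $s^{j-1}ps^{1-j}$, and the identity on the rest of $q$. Conjugating the weighted shift $s\Delta(g)$ by $\Delta(c)$ replaces $g_j$ by $c_{j+1}g_jc_j^*$, with indices modulo $N$. Thus the conjugacy class of $s\Delta(g)$ depends only on that of $g_N\cdots g_1$.

Let $L>d_p(x,y)$. After conjugating $x$ we may assume that $\ell_p(x,y)<L$. Choose $x=x_0,x_1,\dots,x_N=y$ with $\ell_p(x_{j-1},x_j)<L/N$. Put $g_1=x_1$ and $g_j=x_jx_{j-1}^*$ for $j\ge2$. Then $g_N\cdots g_1=y$, so $s\Delta(g)$ is conjugate to $s(y\oplus1)$. Now move $g_1$ to $x$ and each other $g_j$ to $p$, simultaneously and at constant speed. This joins $s\Delta(g)$ to $s(x\oplus1)$ by a path of length less than $L/N$, which proves \eqref{sp1}. Since $s$ has finite spectrum, \eqref{sp2} follows.
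\end{proof}

\begin{lemma}\label{half}
Let $A$ have stable rank one, and let $p\le q$ be projections with $q-p\precsim p$. For each $w\in U(qAq)$ there is $x\in U(pAp)$ with $\ell_q(w,x\oplus1)\le4\pi$.
\end{lemma}

\begin{proof}
We may assume that $q=1$. Put $e=1-p$. We first make $w$ block diagonal by a Householder reflection. Choose an invertible $a\in eAe$ with $\|a-ewe\|\le1/4$, and write $a=u|a|$ with $u\in U(eAe)$. Then $u^*we$ is within $1/4$ of $|a|$, so $m=we+u$ satisfies
\[
m^*m=2e+2\operatorname{Re}(u^*we)\ge e,\qquad
\|m^*(we-u)\|=2\|\operatorname{Im}(u^*we)\|\le\tfrac12 .
\]
Let $P$ be the projection $m(m^*m)^{-1}m^*$, with the inverse taken in $eAe$, and put $y=(2P-1)w$. Since $Pm=m$,
\[
ye-u=P(we-u),\qquad\text{so}\quad\|ye-u\|\le\tfrac12 .
\]
Also $ey-u=u(u-ye)^*y$ has norm at most $1/2$. Hence $y$ is within $1/2$ of $pyp+eye$. That element is therefore invertible, and the unitary in its polar decomposition is within $1$ of $y$. This unitary has the form $x_1+x_2$ with $x_1\in U(pAp)$ and $x_2\in U(eAe)$, and $\ell_1(w,x_1+x_2)\le2\pi$.

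Choose $t$ with $t^*t=e$ and $tt^*\le p$. For $z\in U(eAe)$, the element $R(z)=tz+z^*t^*+p-tt^*$ is a self-adjoint unitary, and
\[
(x_1+x_2)R(x_2)R(e)=x_1(tx_2t^*+p-tt^*)+e .
\]
The right side has the form $x\oplus1$, and the two new factors add at most $2\pi$ to the length.
\end{proof}

Repeating Lemma \ref{half} moves a unitary into smaller and smaller corners. By \eqref{sp2}, the lengths of the successive steps can be summed as a geometric series.

\begin{proposition}\label{shrink}
Let $A$ have stable rank one, and let $E\subset A$ be a unital simple infinite-dimensional AF-subalgebra. Let $p\le q$ be nonzero projections in $E$. For each $w\in U(qAq)$ there is $x\in U(pAp)$ with $d_q(w,x\oplus1)\le20\pi$.
\end{proposition}

\begin{proof}
Every nonzero corner of $E$ has a unital finite-dimensional subalgebra whose summands all have size at least two. Taking half the rank in each summand, rounded down, we obtain projections $q=p_0\ge p_1\ge\cdots$ in $E$ with
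\[
2[p_{j+1}]\le[p_j]\le3[p_{j+1}]\quad\text{in }K_0(E).
\]
Choose $p_{j+1}'\le p_j-p_{j+1}$ in $E$ equivalent to $p_{j+1}$. Put $w_0=w$. Given $w_j\in U(p_jAp_j)$, apply Lemma \ref{half} twice, along $p_j\ge p_{j+1}+p_{j+1}'\ge p_{j+1}$. This gives $w_{j+1}\in U(p_{j+1}Ap_{j+1})$ with $\ell_{p_j}(w_j,w_{j+1}\oplus1)\le8\pi$.

Since $E$ is simple, there is $k$ with $[q]\le2^k[p]$. Then $2^k[p_k]\le2^k[p]$, so $[p_k]\le[p]$. Put $\alpha_j=d_{p_j}(w_j,w_k\oplus1)$ for $j\le k$. Exchanging $p_{j+1}$ and $p_{j+1}'$ gives a $2$-cycle for $p_{j+1}$ in $p_j$, so \eqref{sp2} yields
\[
\alpha_j\le8\pi+2\pi+\tfrac12\alpha_{j+1},\qquad\alpha_k=0 .
\]
Hence $\alpha_0\le20\pi$. Finally, a unitary of $qEq$ conjugates $p_k$ to a subprojection of $p$. It therefore conjugates $w_k\oplus1$ to $x\oplus1$ for some $x\in U(pAp)$.
\end{proof}

\section{Stability of rotation relations in $C^*$-algebras of stable rank one}

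In this section $\Theta$ is non-degenerate. The plan is as follows. We write $\AT$ as a limit of semiprojective algebras $T_m$, in which each generating unitary of $T_m$ is a long cyclic shift weighted by a generating unitary of $T_{m+1}$. A good approximate representation gives a homomorphism on a late stage. Proposition \ref{shrink} lets us extend it by one more stage at the cost of a path of bounded length, and Lemma \ref{spread} turns that path into a small perturbation. These perturbations are summable.

We begin by constructing the $T_m$. By Theorem \ref{AT}, $K_0(\AT)\cong\Z^4$ is a simple dimension group. Let $E=\overline{\bigcup_{m\ge1}F_m}$ be the unital AF-algebra with the same ordered $K_0$-group and order unit. It is simple and infinite-dimensional. After passing to a subsequence, we may assume that $K_0(F_m)\to K_0(E)$ is onto, so that $F_m$ has at least four simple summands. We may also assume that every multiplicity of $F_m\subset F_{m+1}$ is at least $2^m$.

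Label four summands of each $F_m$ by $i=1,\dots,4$, and choose minimal projections $q_m^i$ in them with $q_{m+1}^i\le q_m^i$. Choose a $2^m$-cycle $s_m^i\in F_{m+1}$ for $q_{m+1}^i$ in $q_m^i$.

Let $T_m$ be obtained from $F_m$ by tensoring the four labelled summands with $C(\T)$. Put $z_m^i=q_m^i\otimes z$, where $z$ is the identity function on $\T$. A homomorphism from $T_m$ to $A$ is the same as a homomorphism $\psi\colon F_m\to A$ together with a unitary in each corner $\psi(q_m^i)A\psi(q_m^i)$. So we can extend $F_m\subset F_{m+1}$ to a homomorphism $T_m\to T_{m+1}$ by
\begin{equation}\label{conn}
z_m^i\longmapsto s_m^i\,(z_{m+1}^i+q_m^i-q_{m+1}^i).
\end{equation}
Let $D=\varinjlim T_m$. Iterating \eqref{conn}, for $k\le l$ we have
\begin{equation}\label{iter}
z_k^i=a\,(z_l^i+q_k^i-q_l^i)\quad\text{for some }a\in U(q_k^iF_lq_k^i).
\end{equation}

\begin{proposition}\label{model}
The maps $T_m\to T_{m+1}$ are injective, $K_0(E)\to K_0(D)$ is an order isomorphism, and $D\cong\AT$.
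\end{proposition}

\begin{proof}
The inclusions $F_m\subset T_m$ induce order isomorphisms on $K_0$, which gives the second assertion. By \eqref{conn}, the maps $K_1(T_m)\to K_1(T_{m+1})$ are isomorphisms, so $K_1(D)\cong\Z^4$. Also $D$ is an A$\T$-algebra, since $T_m$ is a retract of $F_m\otimes C(\T)$.

Evaluation of the $i$-th summand of $T_{m+1}$ at $\zeta\in\T$ contains the evaluations of the $i$-th summand of $T_m$ at all $2^m$-th roots of $\zeta$. So the connecting maps are injective. Moreover, a nonzero element of the $i$-th summand of $T_m$ has a nowhere vanishing image in the $i$-th summand of $T_l$ for large $l$. The ideal it generates thus contains $q_l^i$. It follows that every nonzero ideal of $D$ meets $E$, so $D$ is simple.

In \eqref{iter} we have $z_k^i-a=a(z_l^i-q_l^i)$. Hence, for every $\tau\in T(D)$,
\[
\tau\big((z_k^i-a)^*(z_k^i-a)\big)\le4\tau(q_l^i)\le2^{3-l}.
\]
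Letting $l\to\infty$, we see that a tracial state on $D$ is determined by its restriction to $E$, and therefore by its values on projections. Theorems \ref{AT} and \ref{class} now give $D\cong\AT$.
\end{proof}

From now on we identify $D$ with $\AT$. In the next two statements, $A$ is a unital $C^*$-algebra of stable rank one and $\kappa\colon K_0(\AT)\to K_0(A)$ is a positive homomorphism with $\kappa[1]=[1]$. A unital homomorphism $\psi\colon T_m\to A$ is \emph{compatible with $\kappa$} if $[\psi(e)]=\kappa[e]$ for all projections $e\in F_m$.

\begin{lemma}\label{step}
Let $\psi\colon T_{m+1}\to A$ be compatible with $\kappa$. There is $\psi'\colon T_{m+2}\to A$, compatible with $\kappa$, such that $\psi'=\psi$ on $F_m$ and
\[
\|\psi'(z_k^i)-\psi(z_k^i)\|\le22\pi\cdot2^{-m}\quad\text{for all }k\le m\text{ and all }i.
\]
\end{lemma}

\begin{proof}
By (F2), $\psi|_{F_{m+1}}$ extends to a homomorphism $E\to A$ inducing $\kappa$. Since $E$ is simple, we may use it to regard $E$ as a subalgebra of $A$. For each $i$, Proposition \ref{shrink} gives $x_i\in U(q_{m+2}^iAq_{m+2}^i)$ with
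\[
d_{q_{m+1}^i}\big(\psi(z_{m+1}^i),\,x_i\oplus1\big)\le20\pi .
\]
Let $\chi\colon T_{m+2}\to A$ be the inclusion on $F_{m+2}$ and send $z_{m+2}^i$ to $x_i$. Then $\chi(z_{m+1}^i)=s_{m+1}^i(x_i\oplus1)$, and $s_{m+1}^i$ has finite spectrum. So
\[
d_{q_{m+1}^i}\big(\psi(z_{m+1}^i),\,\chi(z_{m+1}^i)\big)\le21\pi .
\]
Both $\psi$ and $\chi$ fix $s_m^i$. By \eqref{conn} and \eqref{sp1},
\[
d_{q_m^i}\big(\psi(z_m^i),\,\chi(z_m^i)\big)\le21\pi\cdot2^{-m}.
\]
Choose $w_i\in U(q_m^iAq_m^i)$ with $\|w_i\chi(z_m^i)w_i^*-\psi(z_m^i)\|\le22\pi\cdot2^{-m}$.

Let $(e^i_{r,t})$ be matrix units for the $i$-th summand of $F_m$ with $e^i_{1,1}=q_m^i$. Let $W$ be the sum of $\sum_{i,r}e^i_{r,1}w_ie^i_{1,r}$ and the units of the unlabelled summands. Then $W$ is a unitary that commutes with $F_m$, and $Wq_m^i=w_i$. The map $\psi'=W\chi(\cdot)W^*$ is compatible with $\kappa$, agrees with $\psi$ on $F_m$, and satisfies the estimate for $k=m$. The estimate for $k<m$ follows from \eqref{iter} with $l=m$.
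\end{proof}

\begin{proposition}\label{ext}
Let $\psi\colon T_{m+1}\to A$ be compatible with $\kappa$. There is a unital homomorphism $\Psi\colon\AT\to A$ such that $\Psi=\psi$ on $F_m$ and
\[
\|\Psi(z_k^i)-\psi(z_k^i)\|\le44\pi\cdot2^{-m}\quad\text{for all }k\le m\text{ and all }i.
\]
\end{proposition}

\begin{proof}
Starting from $\psi_m=\psi$, apply Lemma \ref{step} repeatedly to get $\psi_l\colon T_{l+1}\to A$ for $l\ge m$. For each $k$, the sequence $(\psi_l)$ is eventually constant on $F_k$ and is Cauchy on each $z_k^i$. So it converges pointwise on $\bigcup T_k$, and the limit extends to a homomorphism $\Psi$. Summing the errors gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $k$ and $x_1,x_2,x_3\in T_k$ with $\|u_j-x_j\|<\ep/3$, where each $x_j$ is a $*$-polynomial in elements of $F_k$ and the $z_k^i$. Choose $m\ge k$ so large that the conclusion of Proposition \ref{ext} forces $\|\Psi(x_j)-\psi(x_j)\|<\ep/3$. This choice depends only on the three polynomials.

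Let $\delta_0$ and $\sigma$ be as in Proposition \ref{K0}. By (F3), for some $0<\delta\le\delta_0$ the inclusion $T_{m+1}\subset\AT$ lifts to a unital homomorphism $\rho\colon T_{m+1}\to\cS_\delta$. After decreasing $\delta$, we may assume that
\[
\|\rho(x_j)-u_j\|<\ep/3\ \text{ in }\cS_\delta,\qquad
[\rho(e)]=\sigma[e]\ \text{ in }K_0(\cS_\delta),
\]
for $j=1,2,3$ and all projections $e\in F_{m+1}$. Indeed, these amount to finitely many conditions, and they hold in $\AT$.

Now let $A$ satisfy (a) and (b), and let $V$ be a $\delta$-representation in $A$ satisfying \eqref{tc}. By Proposition \ref{K0}, $\kappa_V$ is positive and preserves the unit. The homomorphism $\psi=\pi_V\circ\rho$ is compatible with $\kappa_V$. Let $\Psi$ be given by Proposition \ref{ext}, and put $\tilde v_j=\Psi(u_j)$. This is an exact representation, and
\[
\|\tilde v_j-v_j\|\le\|u_j-x_j\|+\|\Psi(x_j)-\psi(x_j)\|+\|\pi_V(\rho(x_j)-u_j)\|<\ep.\qedhere
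\]
\end{proof}

\begin{remark}
Let $\Theta$ be a non-degenerate $n\times n$ matrix with $n\ge2$. Theorem \ref{AT} still holds \cite{Ph}, both $K$-groups are $\Z^{2^{n-1}}$, and $\sigma$ and $\kappa_V$ can be defined as before. This section then applies with $2^{n-1}$ labelled summands. It shows that, in a unital $C^*$-algebra of stable rank one, a sufficiently good approximate representation $V$ is close to an exact one whenever $\kappa_V$ is positive. We needed $n=3$ only to deduce positivity from \eqref{tc}.
\end{remark}

\section{The degenerate case}

Theorem \ref{HWthm} fails for $\Theta=0$ \cite[Example 5.1]{HW}, but Hua and Wang prove the following variant under an additional hypothesis. The method of Section 5 does not apply to it. We follow their strategy here, with Proposition \ref{K0} in place of their Sections 3 and 4.

\begin{theorem}[{\cite[Theorem 5.18]{HW}}]\label{deg}
Let $\Theta$ be any real skew-symmetric $3\times3$ matrix, let $\tau_0$ be a faithful tracial state on $\AT$, and let $\ep>0$. There are $\delta>0$ and $N$ such that the conclusion of Theorem \ref{HWthm} holds for all $A$ and $V$ as in that theorem which also satisfy
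\[
|\tau(v_1^{l_1}v_2^{l_2}v_3^{l_3})-\tau_0(u_1^{l_1}u_2^{l_2}u_3^{l_3})|<\delta
\qquad(\tau\in T(A),\ |l_j|\le N).
\]
\end{theorem}

For a unital $C^*$-algebra $B$ with traces, the group $G(B)=U_\infty(B)/CU_\infty(B)$ is a split extension of $K_1(B)$ by $\operatorname{Aff}T(B)$ modulo the closure of the image of $K_0(B)$ \cite{Th}. Here $CU_\infty(B)$ is the closed commutator subgroup. The quotient norm defines a distance between unitaries with the same $K_1$-class. We write $\langle a\rangle$ for the unitary part of an invertible element $a$. In (L1) and (L2) below, $A$ and $A_n$ are unital, simple, separable and of tracial rank at most one.

\begin{enumerate}
\item[(L1)] \cite[Theorem 6.11]{Lin17}. Let $C$ be a unital AH-algebra and let $A$ be infinite-dimensional. Suppose given an element of $KL(C,A)$ that is unital and strictly positive on $K_0$, a continuous affine map from $T(A)$ to the faithful tracial states of $C$, and a continuous homomorphism $G(C)\to G(A)$. If these are compatible, they are induced by a unital homomorphism $C\to A$.

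\item[(L2)] \cite[Theorem 5.3 and Corollary 5.5]{Lin17}, in sequential form. Let $C=PM_r(C(X))P$ with $X$ compact metric, and let $\tau_0$ be a faithful tracial state on $C$. Let $L_n,L_n'\colon C\to A_n$ be asymptotically multiplicative sequences of unital completely positive maps. Suppose that they eventually agree on each element of the total $K$-theory $\underline K(C)$, that $\tau L_n(c)$ and $\tau L_n'(c)$ tend to $\tau_0(c)$ uniformly in $\tau\in T(A_n)$ for each $c$, and that $\operatorname{dist}(\langle L_n(u)\rangle,\langle L_n'(u)\rangle)\to0$ for each $u\in U_\infty(C)$. Then there are unitaries $w_n$ with $\|w_nL_n'(c)w_n^*-L_n(c)\|\to0$ for all $c$.

\item[(L3)] \cite[Proposition 3.3]{ELi}, \cite[Theorem 1.1]{Li}. The algebra $\AT$ is strongly Morita equivalent to $\mathcal A_{\Theta'}\otimes C(\T^d)$ for some $d$ and some non-degenerate, possibly empty, $\Theta'$. Since $\mathcal A_{\Theta'}$ is A$\T$ \cite{Ph}, $\AT$ is the closure of an increasing union of unital subalgebras of the form $PM_r(C(X))P$.
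\end{enumerate}

\begin{proof}[Proof of Theorem \ref{deg}]
Put $C=\AT$, and suppose that $V_n$ in $A_n$ is a counterexample for $\delta=1/n$ and $N=n$. The $V_n$ define a homomorphism $C\to\prod A_n/\bigoplus A_n$. By the Choi--Effros theorem it lifts to unital completely positive maps $L_n\colon C\to A_n$. The added hypothesis gives $\tau L_n(c)\to\tau_0(c)$ uniformly in $\tau$. For $c\in\cS_{\delta_0}$ with image $\bar c\in C$, we have $\|L_n(\bar c)-\pi_{V_n}(c)\|\to0$. So $L_n$ induces $\kappa_{V_n}$ on $K_0(C)$ for large $n$. Proposition \ref{K0}, applied to the generators of $C$, shows that $\tau_0=\tau_\Theta$ on $K_0(C)$. Applied to $V_n$, it shows that $\kappa_{V_n}$ is strictly positive and compatible with the constant trace map $\tau\mapsto\tau_0$.

Suppose first that infinitely many $A_n$ are infinite-dimensional, and discard the rest. Choose unitaries $y_1,\dots,y_4$ over $C$ whose classes form a basis of $K_1(C)$. Define $G(C)\to G(A_n)$ by evaluation at $\tau_0$ on affine functions and by $y_i\mapsto\langle L_n(y_i)\rangle$. Since $K_*(C)$ is free, the resulting maps on $K_0$ and $K_1$ determine a $KL$-class. Thus (L1) gives homomorphisms $\psi_n\colon C\to A_n$ that induce all these data. They eventually agree with $L_n$ on each element of $\underline K(C)$, because that group is generated by reductions of integral classes. Every unitary over $C$ is stably a product of the $y_i^{\pm1}$ and of exponentials. The distance condition in (L2) holds for the $y_i$ by construction and for exponentials by the convergence of traces. Hence it holds for all unitaries.

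Otherwise we may assume that $A_n=M_{k_n}$ for all $n$. Then $\tau_0(K_0(C))\subset k_n^{-1}\Z$, so $\Theta$ is rational. By (L3), $C$ is homogeneous of some degree $r$ over $\T^3$ and $\tau_0(K_0(C))=r^{-1}\Z$. Thus $r$ divides $k_n$. Also $k_n\to\infty$, since otherwise the faithful trace $\tau_0$ would factor through a finite-dimensional representation. Choose direct sums $\psi_n$ of $k_n/r$ irreducible representations whose normalized traces converge to $\tau_0$. The hypotheses of (L2) hold again: $K_0(M_{k_n})$ is detected by the trace, $K_1(M_{k_n})=0$, and all distances are at most $1/k_n$.

In either case, apply (L2) to $L_n$ and $\psi_n$ on a subalgebra from (L3) that contains each $u_j$ to within $\ep/3$. For large $n$, a conjugate of $(\psi_n(u_j))_j$ is an exact representation within $\ep$ of $V_n$. This is a contradiction.
\end{proof}

\end{document}
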